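\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Haw}{\mathcal{H}}

\title[Local foliations by critical surfaces of the Hawking energy]{A short construction of local foliations by critical surfaces of the Hawking energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pe\~nuela Diaz proved that in an initial data set $(M,g,k)$ a nondegenerate critical point of $\Sc+\frac35(\tr k)^2+\frac15|k|^2$ is surrounded by a foliation by area constrained critical spheres of the Hawking energy, provided that a smallness condition involving $k$ holds at the point. We give a short proof, which does not need this condition. It uses the energy of geodesic spheres up to second order, one application of the implicit function theorem, and a reflection. The Euler Lagrange operator is not expanded on geodesic spheres, and no reduced functional is constructed. A blow-up argument then shows that the foliation is unique.
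\end{abstract}
\maketitle

\section{Introduction and Results}

The quasi local energy proposed by Hawking \cite{Hawking} depends strongly on the surface on which it is evaluated. Already in Euclidean space it is negative on every sphere that is not round. A natural choice of surfaces is given by its own critical points under an area constraint, as suggested in the time symmetric case by Lamm, Metzger and Schulze \cite{LMSflat}. For recent work on these surfaces see \cite{PDrigid,PDflat}. Here we consider the small ones.

\subsection{Foliations}
Let $(M,g)$ be a smooth Riemannian $3$-manifold and let $k$ be a smooth symmetric $2$-tensor on $M$. For a closed surface $\Sigma$ with outward normal $\nu$, let $B$ be the second fundamental form, $\mathring B$ its traceless part, $H$ its trace, and $P=\tr k-k(\nu,\nu)$. The Hawking functional and the Hawking energy are
\[
\Haw(\Sigma)=\frac14\int_\Sigma (H^2-P^2)\,d\mu,\qquad
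\mathcal E(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac{\Haw(\Sigma)}{4\pi}\Big).
\]
Their area constrained critical surfaces are the solutions of
\begin{equation}\label{EL}
W+\lambda H=0,\qquad \lambda\in\R,
\end{equation}
where
\begin{align*}
W={}&\Delta^\Sigma H+H|\mathring B|^2+H\Ric(\nu,\nu)+\tfrac12HP^2\\
&+P\big(\nabla_\nu\tr k-(\nabla_\nu k)(\nu,\nu)\big)-2\diver_\Sigma\big(P\,k(\cdot,\nu)\big),
\end{align*}
and $k(\cdot,\nu)$ is regarded as a $1$-form on $\Sigma$.

Ye \cite{Ye} foliated a punctured neighborhood of a nondegenerate critical point of the scalar curvature by constant mean curvature spheres. The corresponding result for \eqref{EL} with $k=0$ is due to Lamm, Metzger and Schulze \cite{LMS} and to Ikoma, Malchiodi and Mondino \cite{IMM}. For general $k$, Friedrich \cite{Friedrich} found that the scalar curvature has to be replaced by
\[
f:=\Sc+\tfrac35(\tr k)^2+\tfrac15|k|^2 .
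\]
Pe\~nuela Diaz \cite[Theorem 2.7]{PD} then constructed a foliation around a nondegenerate critical point $p$ of $f$, assuming that for a certain constant $C$
\begin{equation}\label{small}
C\,|(\nabla^2f)^{-1}|\,|k|\,|\nabla k|\,(|k|^2+|\Ric|)<1\quad\text{at }p .
\end{equation}
We give a simpler proof of this theorem, in which \eqref{small} is not needed.

\begin{theorem*}
Let $p$ be a nondegenerate critical point of $f$ and let $\epsilon>0$. Then a punctured neighborhood of $p$ has a smooth foliation $\mathcal F=\{S_r:0<r<\delta\}$ by spheres satisfying \eqref{EL}. Each $S_r$ is a normal graph over a geodesic sphere of radius $r$, with $\Haw(S_r)<4\pi+\epsilon^2$ and $|S_r|<\epsilon^2$.
\end{theorem*}

The accompanying uniqueness result of \cite{PD} also has a short proof.

\begin{theorem*}
In this situation there is $\epsilon_0>0$ such that every sphere in $B_{\epsilon_0}(p)$ that satisfies \eqref{EL}, $\Haw(\Sigma)<4\pi+\epsilon_0^2$ and $|\Sigma|<\epsilon_0^2$ is a leaf of $\mathcal F$.
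\end{theorem*}

\subsection{The method}
As in \cite{Ye,LMS,PD}, we perturb geodesic spheres of radius $r$ and center $\tau$. The linearized equation has a cokernel coming from translations. In \cite{LMS,PD} the three corresponding equations are found by expanding the fourth order operator $W$ up to third order in $r$. One then determines a second order correction of the surface, applies the implicit function theorem twice, and estimates the speed of the center. Condition \eqref{small} enters in this last step.

We replace the three equations by the requirement that the Lagrangian $\Haw-\frac\lambda2|\cdot|$ be stationary in $\tau$, for a \emph{fixed} graph function. After division by $r^2$ the new system is smooth across $r=0$, where it has a nondegenerate zero at the unit sphere. It is also invariant under $r\mapsto-r$ combined with the antipodal map. Hence the center is an even function of $r$, and the spheres foliate.

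Two ideas are borrowed. Recovering the missing equations from the energy is the principle of the variational Lyapunov--Schmidt reduction, used for small spheres and half-spheres in \cite{PX,AK,IMM}. There one first solves a constrained auxiliary problem for every center and then expands the energy of its solutions. We apply the principle before solving anything, which makes both steps unnecessary. The reflection argument was given for $k=0$ by Metsch \cite[Section 3.3]{Metsch}. We observe that it survives because $\Haw$ is even in $k$. No result of these papers, or of \cite{PD}, is used in the proofs.

\section{Foliations}

\subsection{Preliminaries and setting}

\begin{lemma}[First variation]\label{first}
For a variation of a closed surface $\Sigma$ with normal speed $\alpha$ and any $\lambda\in\R$,
\[
\frac{d}{ds}\Big|_{s=0}\Big(\Haw(\Sigma_s)-\frac\lambda2|\Sigma_s|\Big)=-\frac12\int_\Sigma(W+\lambda H)\,\alpha\,d\mu .
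\]
\end{lemma}

\begin{proof}
The tangential part of the variation does not contribute. Under a normal variation, $d\mu$ changes by $H\alpha\,d\mu$ and $\nu$ by $-\nabla^\Sigma\alpha$, and
\begin{align*}
\dot H&=-\Delta^\Sigma\alpha-\big(|\mathring B|^2+\tfrac12H^2+\Ric(\nu,\nu)\big)\alpha,\\
\dot P&=\big(\nabla_\nu\tr k-(\nabla_\nu k)(\nu,\nu)\big)\alpha+2k(\nabla^\Sigma\alpha,\nu).
\end{align*}
Insert these formulas and integrate by parts.
\end{proof}

Fix any $p\in M$ and use normal coordinates at $p$ to regard nearby points as elements $\tau\in\R^3$. Choose a smooth orthonormal frame $e_i$ with $e_i(0)=\partial_i$, and let $F_\tau(y)=\exp_\tau(y^ie_i(\tau))$. For small $r$ \emph{of either sign}, define on the ball $\{|y|<2\}$
\[
g_{r,\tau}=(F_\tau^*g)_{ij}(ry)\,dy^idy^j,\qquad
k_{r,\tau}=r\,(F_\tau^*k)_{ij}(ry)\,dy^idy^j .
\]
For small $u\in C^{4,1/2}(\Sp)$ let $\Gamma_u=\{(1+u(x))x:x\in\Sp\}$. For $\Lambda\in\R$ put
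\[
\Phi(r,\tau,u,\Lambda)=W+\Lambda H,\qquad
L(r,\tau,u,\Lambda)=\Haw(\Gamma_u)-\frac\Lambda2|\Gamma_u|,
\]
both computed on $\Gamma_u$ with respect to $(g_{r,\tau},k_{r,\tau})$. We view $\Phi$ as an element of $C^{0,1/2}(\Sp)$. The value of $\Phi$ at $x$ and the integrand of $L$ are smooth functions of $r,\tau,\Lambda,x$ and the derivatives of $u$ up to order four. So $\Phi$ and $L$ are smooth maps near the origin. They have the following three properties.

\emph{Scaling.} For $r>0$, the surface $\Sigma=\Sigma(r,\tau,u):=F_\tau(r\Gamma_u)\subset M$ satisfies
\begin{equation}\label{scaling}
\Phi=r^3(W+\lambda H),\qquad L=\Haw(\Sigma)-\frac\lambda2|\Sigma|,\qquad \lambda=r^{-2}\Lambda,
\end{equation}
where the right hand sides refer to $(g,k)$.

\emph{Flatness.} At $r=0$ the metric $g_{r,\tau}$ is Euclidean, $\partial_rg_{r,\tau}=0$ and $k_{r,\tau}=0$. Since $k$ enters $W$ and $\Haw$ quadratically,
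\begin{equation}\label{flat}
\partial_\tau\Phi=0,\quad\partial_r\Phi=0,\quad\partial_\tau L=0,\quad\partial_rL=0\qquad\text{whenever }r=0 .
\end{equation}

\emph{Reflection.} Write $\bar u(x)=u(-x)$. The map $y\mapsto-y$ sends $\Gamma_{\bar u}$ to $\Gamma_u$ and pulls $(g_{r,\tau},k_{r,\tau})$ back to $(g_{-r,\tau},-k_{-r,\tau})$. The sign of $k$ does not affect $W$ or $\Haw$, so
\begin{equation}\label{reflection}
\Phi(-r,\tau,\bar u,\Lambda)=\overline{\Phi(r,\tau,u,\Lambda)},\qquad
L(-r,\tau,\bar u,\Lambda)=L(r,\tau,u,\Lambda).
\end{equation}

By \eqref{flat} and Taylor's formula with integral remainder,
\begin{equation}\label{taylor}
L(r,\tau,u,\Lambda)=L(0,0,u,\Lambda)+r^2R(r,\tau,u,\Lambda)
\end{equation}
with a smooth function $R$, which has the same reflection symmetry as $L$. The only curvature computation that we need is the following known one (compare \cite{Friedrich} and \cite[Section 3]{PD}).

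\begin{lemma}\label{energy}
$R(0,\tau,0,0)=-\frac{2\pi}{3}f(\tau)$.
\end{lemma}

\begin{proof}
For $r>0$, $L(r,\tau,0,0)$ is the Hawking functional of the geodesic sphere of radius $r$ around $\tau$. Let $d\sigma$ be the standard measure on $\Sp$, and evaluate $\Ric$ and $k$ at $\tau$. The area element of this sphere is
\[
d\mu=r^2\big(1-\tfrac{r^2}{6}\Ric(x,x)+\mathcal O(r^3)\big)d\sigma .
\]
Its logarithmic derivative in $r$ is $H=\frac2r-\frac r3\Ric(x,x)+\mathcal O(r^2)$, and $P=\tr k-k(x,x)+\mathcal O(r)$. Therefore
\[
L(r,\tau,0,0)=4\pi-r^2\int_{\Sp}\Big(\tfrac12\Ric(x,x)+\tfrac14\big(\tr k-k(x,x)\big)^2\Big)d\sigma+\mathcal O(r^3).
\]
The averages of $\Ric(x,x)$, $k(x,x)$ and $k(x,x)^2$ over $\Sp$ are $\frac13\Sc$, $\frac13\tr k$ and $\frac1{15}((\tr k)^2+2|k|^2)$. So the integral equals $4\pi\big(\frac16\Sc+\frac1{10}(\tr k)^2+\frac1{30}|k|^2\big)=\frac{2\pi}3f$.
\end{proof}

\subsection{Foliation construction}
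Let $K=\mathrm{Span}\{1,x^1,x^2,x^3\}$ and let $K^\perp$ be its $L^2$-orthogonal complement in $C^{4,1/2}(\Sp)$. Let $\Pi$ be the $L^2$-orthogonal projection of $C^{0,1/2}(\Sp)$ onto the subspace $Z$ of functions orthogonal to $x^1,x^2,x^3$. Near the origin we consider the smooth map
\[
\Psi=(\Pi\Phi,\ \partial_\tau R):\ \R\times\R^3\times K^\perp\times\R\longrightarrow Z\times\R^3 .
\]
The unit sphere in Euclidean space has $W=0$, so Lemma \ref{energy} gives
\begin{equation}\label{origin}
\Psi(0,\tau,0,0)=\big(0,\,-\tfrac{2\pi}3\partial_\tau f(\tau)\big).
\end{equation}

\begin{lemma}\label{equiv}
At all points with $r>0$ in a neighborhood of the origin, $\Psi=0$ if and only if $\Phi=0$.
\end{lemma}

\begin{proof}
Vary $\tau^i$ and keep $r,u,\Lambda$ fixed. This is a variation of $\Sigma(r,\tau,u)$ with normal speed $\alpha_i=g\big(\partial_{\tau^i}F_\tau(r(1+u)x),\nu\big)$. By \eqref{taylor}, \eqref{scaling} and Lemma \ref{first},
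\[
r^2\,\partial_{\tau^i}R=\partial_{\tau^i}L=-\frac1{2r^3}\int_\Sigma\Phi\,\alpha_i\,d\mu .
\]
Thus $\Phi=0$ implies $\Psi=0$. Conversely, if $\Psi=0$, then $\Phi=a\cdot x$ for some $a\in\R^3$, and
\[
\int_\Sigma(a\cdot x)\,a^i\alpha_i\;r^{-2}d\mu=0 .
\]
As $(r,\tau,u)\to0$, we have $\alpha_i\to x^i$ and $r^{-2}d\mu\to d\sigma$ uniformly on $\Sp$. So the integral is $(\frac{4\pi}3+o(1))|a|^2$, and $a=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\nabla f(p)=0$, let $\nabla^2f(p)$ be nondegenerate, and let $\epsilon>0$. There are $\delta>0$, a neighborhood $U$ of $p$ and a smooth foliation $\mathcal F=\{S_r:0<r<\delta\}$ of $U\setminus\{p\}$ by spheres, each satisfying \eqref{EL} for some $\lambda$. The leaf $S_r$ is a normal graph of height $\mathcal O(r^3)$ over a geodesic sphere of radius $r$, whose center is at distance $\mathcal O(r^2)$ from $p$. Moreover, $\Haw(S_r)<4\pi+\epsilon^2$ and $|S_r|<\epsilon^2$.
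\end{theorem}

\begin{proof}
\emph{The surfaces.} By \eqref{origin}, $\Psi(0)=0$. On the Euclidean unit sphere we have $H=2$ and $\mathring B=0$, and the linearization of $H$ is $-(\Delta+2)$, where $\Delta=\Delta^{\Sp}$. So the derivative of $\Pi\Phi$ in $(u,\Lambda)$ at the origin is
\[
A(v,\ell)=-\Delta(\Delta+2)v+2\ell .
\]
The self-adjoint elliptic operator $\Delta(\Delta+2)$ has kernel $K$, so $A:K^\perp\times\R\to Z$ is an isomorphism. By \eqref{origin}, the derivative of $\Psi$ in $((u,\Lambda),\tau)$ at the origin is
\[
\begin{pmatrix}A&0\\ *&-\frac{2\pi}3\nabla^2f(p)\end{pmatrix},
\]
which is invertible. By the implicit function theorem, the zeros of $\Psi$ near the origin form a single smooth curve $(r,\tau(r),u(r),\Lambda(r))$, $|r|<\delta$. By Lemma \ref{equiv} and \eqref{scaling}, the spheres
\[
S_r:=\Sigma(r,\tau(r),u(r)),\qquad 0<r<\delta,
\]
satisfy \eqref{EL}. Since $\Haw(S_r)\to4\pi$ and $r^{-2}|S_r|\to4\pi$ as $r\to0$, the two bounds hold after decreasing $\delta$.

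\emph{The centers.} By \eqref{reflection}, the zero set of $\Psi$ is invariant under $(r,\tau,u,\Lambda)\mapsto(-r,\tau,\bar u,\Lambda)$. Hence $\tau(-r)=\tau(r)$, and in particular
\[
\tau'(0)=0 .
\]
Differentiating $\Pi\Phi=0$ along the curve at $r=0$ and using \eqref{flat} gives $A(u'(0),\Lambda'(0))=0$. Thus $\tau(r)=\mathcal O(r^2)$ and $u(r)=\mathcal O(r^2)$. By the Gauss lemma, $S_r$ is the normal graph of $ru(r)$ over the geodesic sphere of radius $r$ around $\tau(r)$.

\emph{Smoothness.} By \eqref{reflection} and continuity, $\Phi$ vanishes along the whole curve. By elliptic regularity (Lemma \ref{regularity}), the function $u(r,x)=u(r)(x)$ has locally bounded derivatives of every order in $x$. The same holds in $r$, because the curve is smooth. So $(\partial_r^{2m}+\Delta^m)u$ is locally bounded for every $m$. These operators are elliptic on $(-\delta,\delta)\times\Sp$, and therefore $u$ is smooth in $(r,x)$.

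\emph{The foliation.} In the normal coordinates at $p$, the map
\[
X(r,x)=F_{\tau(r)}\big(r(1+u(r,x))x\big)
\]
satisfies $X(0,x)=0$ and $\partial_rX(0,x)=\tau'(0)+x=x$. Hence $X=rY$ with $Y$ smooth and $Y(0,x)=x$. For $r>0$, the expression of $X$ in polar coordinates is
\[
(r,x)\longmapsto\big(r|Y|,\ Y/|Y|\big)\in\R\times\Sp .
\]
This map is smooth across $r=0$ and preserves the sign of $r$. It is the identity on the compact set $\{0\}\times\Sp$ and has invertible differential there. After decreasing $\delta$, it is therefore a diffeomorphism from $(-\delta,\delta)\times\Sp$ onto a neighborhood of $\{0\}\times\Sp$. Thus $X$ maps $(0,\delta)\times\Sp$ diffeomorphically onto a punctured neighborhood of $p$, and it maps $\{r\}\times\Sp$ onto $S_r$.
\end{proof}

\begin{remark}
The small sphere limit along $\mathcal F$ can be read off as well. The unit sphere is a Willmore surface, so $L(0,0,u(r),0)=4\pi+\mathcal O(r^4)$. Both $\Haw(S_r)$ and $r^{-2}|S_r|$ extend to smooth even functions of $r$. Then \eqref{taylor} and Lemma \ref{energy} give $\mathcal E(S_r)=\frac1{12}f(p)r^3+\mathcal O(r^5)$, in agreement with \cite{Friedrich,PD}.
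\end{remark}

\subsection{Uniqueness and nonexistence}
The implicit function theorem above gives uniqueness in a neighborhood that does not shrink with $r$. It is therefore enough to know that small critical spheres become round after rescaling, with no rate of convergence. This is Lemma \ref{round}. Part $(ii)$ below is a local form of \cite[Theorem 1.2]{Friedrich}.

\begin{theorem}\label{unique}
Call a sphere $\Sigma\subset B_{\epsilon_0}(p)$ \emph{$\epsilon_0$-small} if it satisfies \eqref{EL} for some $\lambda$, $\Haw(\Sigma)<4\pi+\epsilon_0^2$ and $|\Sigma|<\epsilon_0^2$.

$(i)$ In the situation of Theorem \ref{main}, there is $\epsilon_0>0$ such that every $\epsilon_0$-small sphere is a leaf of $\mathcal F$.

$(ii)$ If $\nabla f(p)\neq0$, there is $\epsilon_0>0$ such that no sphere is $\epsilon_0$-small.
\end{theorem}

\begin{proof}
Otherwise, choose a counterexample $\Sigma_j$ for each $\epsilon_0=1/j$. By Lemma \ref{round}, a subsequence has the form $\Sigma_j=\Sigma(r_j,\tau_j,u_j)$, where the points $(r_j,\tau_j,u_j,r_j^2\lambda_j)$ tend to the origin. They are zeros of $\Phi$, hence of $\Psi$. In case $(i)$ they eventually lie on the curve constructed above, so $\Sigma_j=S_{r_j}$. In case $(ii)$ we get $\Psi(0)=0$, so $\nabla f(p)=0$ by \eqref{origin}. Either conclusion is a contradiction.
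\end{proof}

\begin{remark}
To obtain the formulation of \cite{PD}, restrict $\mathcal F$ so that its leaves lie in $B_{\epsilon_0/2}(p)$. A second foliation around $p$ by critical spheres with the two bounds consists of surfaces $S_r$ as long as its leaves stay in $B_{\epsilon_0}(p)$. By continuity, one of the two foliations is a restriction of the other. For a family that merely concentrates at $p$, all members close enough to $p$ are leaves of $\mathcal F$.
\end{remark}

\appendix
\section{Two results on small surfaces}

The first result is the usual elliptic bootstrap.

\begin{lemma}\label{regularity}
Suppose that in some chart the graph of a $C^4$ function $w$ over a disc satisfies \eqref{EL}. Then $w$ is smooth. On a smaller disc, each derivative of $w$ is bounded in terms of bounds for $|\lambda|$, for $\|w\|_{C^2}$, and for $g,g^{-1},k$ and their derivatives.
\end{lemma}

\begin{proof}
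Equation \eqref{EL} has the form $\Delta^\Sigma H=Q$, where $Q$ involves at most two derivatives of $w$. The leading coefficients of $\Delta^\Sigma$ are Lipschitz and the others are bounded. So the interior $W^{2,q}$ estimate \cite[Theorem 9.11]{GT} bounds $H$ in $C^{1,1/2}$. The Schauder estimates \cite[Chapter 6]{GT} for the mean curvature equation then bound $w$ in $C^{2,1/2}$. If $w$ is bounded in $C^{m,1/2}$ with $m\geq2$, the first equation bounds $H$ in $C^{m,1/2}$, and the second bounds $w$ in $C^{m+1,1/2}$, each time on a slightly smaller disc.
\end{proof}

The second result is needed only for Theorem \ref{unique}. For $k=0$, Laurain and Mondino \cite{LaurainMondino} proved convergence to a round sphere under a weaker energy bound. We use a standard blow-up at the maximum of the curvature, and we estimate $\lambda$ by a dilation as in \cite{LM,Friedrich}.

We need the Arzel\`a--Ascoli theorem for immersions \cite{Smith} in the following form. Consider metrics on an exhaustion of $\R^3$ that converge smoothly on compact sets to the Euclidean metric, and closed surfaces through $0$ whose second fundamental forms have locally uniformly bounded derivatives of all orders. Then a subsequence converges smoothly, in the pointed sense, to a complete connected immersed surface.

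\begin{lemma}\label{round}
Let $\Sigma_j$ be spheres that shrink to $p$ and satisfy \eqref{EL} with parameters $\lambda_j$. Assume $|\Sigma_j|\to0$ and $\limsup\Haw(\Sigma_j)\leq4\pi$. Then, along a subsequence, $\Sigma_j=\Sigma(r_j,\tau_j,u_j)$ with $r_j>0$, $u_j\in K^\perp$ and $(r_j,\tau_j,u_j,r_j^2\lambda_j)\to0$.
\end{lemma}

\begin{proof}
The Gauss equation and the Gauss--Bonnet theorem give
\[
\frac12\int_{\Sigma_j}|\mathring B|^2d\mu=\Haw(\Sigma_j)-4\pi+\mathcal O(|\Sigma_j|).
\]
Hence $\int|\mathring B|^2d\mu\to0$ and $\Haw(\Sigma_j)\to4\pi$, and so $\int|B|^2d\mu\to8\pi$. Let $|B|$ attain its maximum $\sqrt2/\rho_j$ at $q_j\in\Sigma_j$. Then $\rho_j^2\leq C|\Sigma_j|\to0$.

Apply Lemma \ref{first} to the dilations $y\mapsto e^ty$ of the normal coordinates at $p$. Equivalently, keep $\Sigma_j$ fixed and pull back $g$ and $k$. On $\Sigma_j$ we have $\dot g=2g+o(1)$, while $\nabla\dot g$ and $\dot k$ are bounded. So the area changes at the rate $(2+o(1))|\Sigma_j|$, and $|\dot H|+|\dot P|\leq C(1+|B|)$. It follows that
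\[
|\lambda_j|\,|\Sigma_j|\leq C\int_{\Sigma_j}(1+|B|^2)\,d\mu\leq C .
\]
In particular, $\rho_j^2\lambda_j$ is bounded.

Now pass to the coordinates $y\mapsto q_j+\rho_jy$ and rescale $g$ by $\rho_j^{-2}$ and $k$ by $\rho_j^{-1}$. The data converge smoothly to the Euclidean metric and to $0$. The rescaled surfaces satisfy \eqref{EL} with the bounded parameters $\rho_j^2\lambda_j$, and $|B|\leq\sqrt2$ with equality at the origin. They are thus locally graphs over discs of a fixed size with uniform $C^2$ bounds. By Lemma \ref{regularity}, a subsequence converges smoothly to a complete connected immersed surface. The integral of $|\mathring B|^2$ is scale invariant, so the limit is totally umbilic. It has $|B|=\sqrt2$ at the origin, so it is a unit sphere. As the limit is compact and $\Sigma_j$ is connected, the entire rescaled surfaces converge to it. Passing to the limit in \eqref{EL} gives $\rho_j^2\lambda_j\to0$. After moving $q_j$ by $\mathcal O(\rho_j)$, we may assume that the limit is $\Sp$.

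It remains to adjust the radius and the center. The maps
\[
(s,\xi,y)\longmapsto\rho_j^{-1}\big(F_{q_j+\rho_j\xi}(s\rho_jy)-q_j\big)=\xi+s\int_0^1DF_{q_j+\rho_j\xi}(ts\rho_jy)\,y\,dt
\]
converge smoothly on compact sets to $\xi+sy$. For $(s,\xi)$ in a fixed neighborhood of $(1,0)\in\R\times\R^3$ and large $j$, we can therefore write
\[
\Sigma_j=\Sigma(s\rho_j,\ q_j+\rho_j\xi,\ u_j^{s,\xi}).
\]
Here $u_j^{s,\xi}(x)$ converges smoothly in $(s,\xi,x)$ to the small solution $u^{s,\xi}$ of $|\xi+s(1+u^{s,\xi}(x))x|=1$, which satisfies
\[
u^{s,\xi}(x)=1-s-\xi\cdot x+\mathcal O(|s-1|^2+|\xi|^2).
\]
The projection of $u^{s,\xi}$ to $K\cong\R^4$ thus has a nondegenerate zero at $(s,\xi)=(1,0)$. By $C^1$ convergence, the projection of $u_j^{s,\xi}$ vanishes at some $(s_j,\xi_j)\to(1,0)$. Take $r_j=s_j\rho_j$, $\tau_j=q_j+\rho_j\xi_j$ and $u_j=u_j^{s_j,\xi_j}$.
\end{proof}

\end{document}
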